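# Number variance of generalized chiral ensembles with weak confinement

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider chiral random matrix ensembles with a potential that grows like $\log^{2+m}x$, $m\ge0$, and arbitrary Dyson index $\beta>0$. We study the number variance of the interval $[0,x]$ in the thermodynamic limit. We prove that it equals $(\beta\pi^2)^{-1}[\log(4\pi x\bar\rho(x))+\kappa_\beta]+o(1)$ whenever $x\bar\rho(x)\to\infty$, where $\bar\rho$ is the mean field density and $\kappa_\beta$ is explicit. The formula holds uniformly from the hard edge to arbitrarily large distances. For the generalized chGUE it gives the whole crossover to a constant number variance and the value of that constant. We conclude that, in this family, the number variance saturates if and only if $m=0$.

## 1 Introduction

Critical level statistics has been modelled by random matrices in two ways. One breaks the unitary invariance of a Gaussian ensemble [1, 2]. The other keeps the invariance and uses a potential that grows like $\log^2x$ [3]. Both give a linear number variance, although in the second family it is bounded for intervals symmetric about the origin [4].

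García-García [5] introduced a potential of the second kind in the chiral Gaussian Unitary Ensemble (chGUE). From a semiclassical kernel he found that the number variance follows the chGUE at short distances and then oscillates around a constant. The derivation is heuristic and restricted to $\beta=2$, and no formula for the constant is given.

The exact results closest to this problem concern determinantal processes. Limiting kernels are known for the $q$-Laguerre and Stieltjes–Wigert ensembles [6, 7, 8]. Saturation of the number variance was proved for non-intersecting Brownian motions [9] and for a critical process arising from matrix products [10]. The variance of the Bessel process is known up to its constant term [11]. For general $\beta$, the constant term for the circular ensemble was predicted in [12] and proved in [13]; there is no weak confinement in that model.

In this paper we determine the number variance of weakly confined chiral ensembles up to an error $o(1)$, for every $\beta>0$ and for a class of potentials that need not be solvable. To our knowledge this is new even for the model of [5].

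The plan is the following. We first define the ensemble, solve its mean field equation and state the theorem. We then estimate the spectral density down to the scale of one level spacing. Next we compute the number variance scale by scale. Finally we compare the result with [5].

## 2 Definition of the Model

In this section we define the ensemble, find its mean field density and state the result.

For $\beta>0$ and $p>-1$, the positive eigenvalues have the distribution
$$
P_N(x_1,\dots,x_N)\propto\prod_i x_i^{p}e^{-\beta V(x_i)/2}\prod_{i<j}|x_i^2-x_j^2|^\beta . \tag{1}
$$
The three chiral classes with $\nu$ zero modes have $\beta=1,2,4$ and $p=\beta(\nu+1)-1$. We take
$$V(\sinh u)=Q(u)=Q_0(u)/\gamma,\qquad 0<\gamma\le\gamma_0,$$
where $\gamma_0$ is arbitrary and $Q_0$ is smooth and even. With $\langle u\rangle=\sqrt{1+u^2}$, we assume that for some $m\ge0$
$$
Q_0''(u)\ge c\langle u\rangle^m,\qquad |Q_0^{(k)}(u)|\le C_k\langle u\rangle^m\quad(k\ge2). \tag{2}
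$$
The model of [5] is $\beta=2$, $p=1$, $Q_0=u^2$.

Put $x=\sinh u$. We label the eigenvalues and their mirror images increasingly by half-integers, so that $u_{-i}=-u_i$. The density of the $u_i$ is proportional to $e^{-H}$, where
$$
H=\sum_{i>0}\Big[\tfrac\beta2Q(u_i)-p\log\sinh u_i-\log\cosh u_i\Big]-\beta\sum_{0<i<j}\log\big[\sinh(u_j-u_i)\sinh(u_j+u_i)\big].
$$

For $N=\infty$, Dyson's mean field equation for the even density $\rho$ is
$$
\mathrm{pv}\!\int\coth(s-t)\rho(t)\,dt=\tfrac12Q'(s). \tag{3}
$$
Integrals over $\mathbb R$ are always understood as symmetric limits. The operator $Af=(\mathrm{pv}\coth *f)'$ has the Fourier symbol $\pi k\coth(\pi k/2)$. Its inverse is convolution with
$$G(s)=\pi^{-2}\log\coth(|s|/2).$$
Hence $\rho=\frac12G*Q''$. By (2), $\rho(u)\asymp\langle u\rangle^m/\gamma$, and
$$
\rho\ge c,\qquad|\rho^{(k)}|\le C_k\rho,\qquad\rho(s)\le C\langle s-u\rangle^m\rho(u).
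$$
For $Q_0=u^2$ we recover the value $\rho=1/2\gamma$ of [5].

The density in the original variable is $\bar\rho(x)=\rho(u)/\cosh u$. Throughout, we write
$$
n=\rho(u),\qquad\tau=\tanh u,\qquad M=n\tau=x\bar\rho(x).
$$
Thus $M$ is the mean field number of levels per unit of $\log x$.

**Theorem.** *The variance of the number of eigenvalues in $[0,x]$ has a limit $\Sigma^2(x)$ as $N\to\infty$. It is bounded when $M$ is bounded. As $M\to\infty$, uniformly in $x>0$ and $\gamma\le\gamma_0$,*
$$
\Sigma^2(x)=\frac1{\beta\pi^2}\Big[\log(4\pi M)+\kappa_\beta\Big]+o(1), \tag{4}
$$
*where*
$$
\kappa_\beta=\lim_{N\to\infty}\Big[\frac\beta2\sum_{j=0}^{N-1}\sum_{k\ge1}\frac1{(k+\beta j/2)^2}-\log N\Big].
$$

With Euler's constant $\gamma_E$, the classical cases are
$$
\kappa_1=1+\gamma_E-\frac{\pi^2}8,\qquad\kappa_2=1+\gamma_E,\qquad\kappa_4=1+\gamma_E+\frac{\pi^2}8+\log2 .
$$

We use the following notation. Let $\mu=\sum_i\delta_{u_i}$ and $\mathcal N_u=\mu((0,u])$. Let $h$ be the odd function with $h(u)=\mathcal N_u-\int_0^u\rho$ for $u>0$, so that $dh=d\mu-\rho\,ds$. The odd part of a function $f$ is $f^o$. The norm $\|\cdot\|_q$ is the $L^q$ norm of a random variable, and estimates in it hold for every $q<\infty$. Constants may depend on $q,\beta,p,Q_0,\gamma_0$, but never on $u$ or $\gamma$.

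## 3 Calculation of the spectral density

In this section we construct the thermodynamic limit and compare its density with $\rho$ on smaller and smaller scales.

### 3.1 The thermodynamic limit

**Lemma 1.** *As $N\to\infty$, the ordered eigenvalues converge in law and all moments of $\mathcal N_u$ converge. In the limit, given the points outside a bounded interval and their number inside it, the inside points have density proportional to $e^{-H}$. Moreover, for some $\alpha<1$,*
$$
\|h(u)\|_q\le C\rho(u)^\alpha\quad\text{for all }u. \tag{R$_\alpha$}
$$

*Proof.* The density of the ordered eigenvalues is log-supermodular, because each factor $(x_j^2-x_i^2)_+^\beta$ is. By the FKG inequality [14], multiplying it by an increasing function raises the eigenvalues stochastically. This has three consequences.

- They increase with $p$.
- They decrease with $N$, as one sees by conditioning on the largest one.
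- The point $u_{i+1}$ for $(p,N)$ dominates $u_i$ for $(p+2\beta,N-1)$, as one sees by conditioning on the smallest one.

So the $u_i$, $i>0$, can be coupled to decrease with $N$. In the limit, $\mathcal N_u$ lies stochastically within a constant of its value for $p=\beta/2$. It therefore suffices to prove $(\mathrm R_\alpha)$ for $p=\beta/2$. In that case
$$
\partial_iH=\tfrac\beta2Q'(u_i)-\beta\sum_{j\ne i}\coth(u_i-u_j)+(\tfrac\beta2-1)\tanh u_i ,
$$
where $j$ takes both signs.

Define $z(t)$ by $\int_0^{z(t)}\rho=t$. Fix $u\in\mathbb R$, let $a=1/(2m+2)$ and $\lambda=(1+n)^a$, and put
$$
z_i=z(i),\quad\rho_i=\rho(z_i),\quad\delta_i=\langle z_i-u\rangle,\quad\zeta_i=z_i+\frac{\delta_i}{2\lambda},\quad W_i=e^{\lambda(u_i-\zeta_i)}.
$$
Integration by parts along the vector field $(W_i-W_{-i})_{i>0}$ gives
$$
E\sum_iW_i\Big[\tfrac12Q'(u_i)-\sum_{j\ne i}\coth(u_i-u_j)-C\lambda\Big]\le0 .
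$$
For $i>j$, we have $W_i>W_j$ exactly when $u_i-u_j>\zeta_i-\zeta_j$. Hence
$$(W_i-W_j)\coth(u_i-u_j)\le(W_i-W_j)\coth(\zeta_i-\zeta_j),$$
and the inequality remains true with $\coth(\zeta_i-\zeta_j)$ in place of $\coth(u_i-u_j)$.

We estimate the resulting deterministic sum in three steps.

1. Extending it to all half-integers $j$ costs at most $e_i=\sum_{j>N}[\coth(\zeta_j-\zeta_i)-1]$. With $Z=z(N)$, we have $e_i/\rho_i\le C\log(2+\rho(Z))e^{-(Z-z_i)/4}$. Thus $\max_ie_i/(\rho_i\delta_i)\to0$ as $N\to\infty$.
2. Replacing $\zeta$ by $z$ costs at most $C\lambda^{-1}\rho_i\log(2+\rho_i)$, by the mean value theorem.
3. Replacing the sum by the integral (3) costs at most the total variation of $t\mapsto\coth(z_i-z(i+t))+\coth(z_i-z(i-t))$ on $t>0$. This is $O(1)$. Indeed, for $t\le c\rho_i$ the poles cancel and the function has bounded derivative in $t/\rho_i$. For larger $t$ each term is bounded and monotone.

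We obtain $E\sum_iW_iB_i\le0$, where
$$
B_i=\tfrac12\big(Q'(u_i)-Q'(z_i)\big)-C\lambda-C\lambda^{-1}\rho_i\log(2+\rho_i)-e_i .
$$
By (2), $Q'(z_i+t)-Q'(z_i)\ge c\rho_it$ for $t\ge0$. Also $\lambda^2/\rho_i\le C\delta_i^{m/(m+1)}$. For large $N$ it follows that $B_i\ge1$ as soon as
$$\lambda(u_i-z_i)\ge\delta_i/4+C\log(2+n).$$
In the opposite case, $W_i(1-B_i)\le(2+n)^C\delta_i^Ce^{-\delta_i/4}$. Therefore
$$\sum_iEW_i\le\sum_iE\,W_i(1-B_i)\le(2+n)^{C}.$$
Choose $u=z_i$, and use the symmetry $i\to-i$. For $N=\infty$ this gives
$$
P(|u_i-z_i|>t)\le(2+\rho_i)^Ce^{-t\rho_i^a}.
$$

Now fix $u$ again and apply this bound to the labels with $z_i$ just outside $[u-t,u+t]$. For them $\rho_i^a\ge cn^a\langle t\rangle^{-1/2}$. If both points stay on their own side of $u$, then $|h(u)|\le Cnt\langle t\rangle^m+1$. Hence $\|h(u)\|_q\le Cn^{1-a}\log(2+n)$, which proves $(\mathrm R_\alpha)$.

Moments converge by monotone convergence. The conditional densities depend on distant points only through $\prod_j(1-x^2/x_j^2)^\beta$, which converges in the monotone coupling. So the conditional densities pass to the limit as well. ∎

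From now on $N=\infty$, and by symmetry we take $u\ge0$.

### 3.2 The loop equation

We use the change of variables method of [15]. For a smooth odd $v$ of compact support, put
$$D_v=\sum_{i>0}v(u_i)\partial_i,\qquad \Theta_v=D_vH-\sum_{i>0}v'(u_i).$$
Integration by parts in the conditional density gives
$$
E[D_vF]=E[F\Theta_v]. \tag{5}
$$
With $K_v(s,t)=(v(s)-v(t))\coth(s-t)$, collecting terms gives
$$
\Theta_v=\frac\beta4\int vQ'd\mu-\frac\beta4\iint K_v\,d\mu\,d\mu+\int\ell_v\,d\mu, \tag{6}
$$
$$
\ell_v=\frac{\beta-2}4(v'+v\tanh s)+\frac{\beta-2p}4\,v\coth s .
$$
By (3), the first two terms of (6) cancel when $\mu$ is replaced by $\rho$.

By Lemma 1 and a cutoff, (5) extends to exponentially decaying $v$ and to polynomials $F$ in linear statistics. If $v$ is not odd, then $D_v$, $\Theta_v$ and $\ell_v$ refer to $v^o$. The first two terms of (6) do not depend on the even part of $v$.

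We also need the finite form of (5). Let $v$ be real and odd, with $|t|\,\|v\|_{C^1}\le\frac12$. Let $\Phi_t=\mathrm{id}+tv$ act on all points, and put
$$\Delta_t=H\circ\Phi_t-H-\sum_{i>0}\log(1+tv'(u_i)).$$
Then
$$
E[F\circ\Phi_t^{-1}]=E[Fe^{-\Delta_t}]. \tag{7}
$$
We have $\partial_t\Delta_t|_{t=0}=\Theta_v$. Differentiating term by term gives, for $k\ge2$,
$$
|\partial_t^k\Delta_t|\le C_k\|v\|_{C^1}^{k-2}\,\mathcal R_v,\qquad
\mathcal R_v=\iint\frac{(v(s)-v(s'))^2}{\sinh^2(s-s')}\,d\mu\,d\mu+\int v^2\rho\,d\mu . \tag{8}
$$
Since $Ee^{-\Delta_{\pm t}}=1$, the negative parts of $\Delta_{\pm t}$ have bounded moments. Hence, for admissible $t>0$,
$$
\|\Theta_v\|_q\le C\big(t^{-1}+t\|\mathcal R_v\|_q\big). \tag{9}
$$

For $0<r\le1$, let $d(s)=r+|s-u|$ and $\omega=d^{-2}e^{-d/8}$. We call $w$ an *$r$-bump* if $|w^{(k)}|\le Crd^{-1-k}e^{-d/2}$ for $k\le3$. An $r$-bump satisfies
$$
\frac{|w(s)-w(t)|^2}{\sinh^2(s-t)}\le Cr^2\omega(s)\omega(t),\qquad|\partial_s\partial_tK_w|\le Cr\,\omega(s)\omega(t), \tag{10}
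$$
and, for $s\ge0$,
$$
|\ell_w|\le Cr\omega,\qquad|\ell_w'|\le C\omega,\qquad|w^o\coth s|\le Cr\omega\min(1,d/\tau). \tag{11}
$$
For (10), note that $\partial_s\partial_tK_w=[w'(s)+w'(t)-2K_w]/\sinh^2(s-t)$. Use Taylor's formula when $|s-t|\le\frac12\min(1,d(s))$, and bound each term separately otherwise. For (11), use $d(-s)\ge d(s)$, and write $w^o(s)=\frac s2\int_{-1}^1w'(ts)\,dt$ when $s\le\min(1,d(s)/4)$. The factor $d/\tau$ arises because either $s\ge\tau/2$ or $d\ge\tau/2$.

### 3.3 A local law

Let $g_z(s)=\coth(z-s)$, and define
$$S(z)=\int g_z\,dh=-\int g_z'h\,ds.$$
The next proof adapts the moment method of Bourgade, Mody and Pain [16].

**Lemma 2.** *Assume $(\mathrm R_\alpha)$ with $0<\alpha<1$. For $0<\eta,r\le1$ and all $s$,*
$$
\|S(u+i\eta)\|_q\le C(\eta^{-1}+n^\alpha),\qquad\|\mu([u-r,u+r])\|_q\le C(1+nr), \tag{12}
$$
$$
\|h(s)-h(u)\|_q\le C\log(2+n|s-u|)+Cn^\alpha|s-u|\langle s-u\rangle^m. \tag{13}
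$$

*Proof.* Let $z=u+i\eta$, $z_0=u+i\pi/2$ and $v=g_z-g_{z_0}$. Then $\eta v$ is an $\eta$-bump. Put
$$b(z)=\int g_z\rho-\tfrac12Q'(u).$$
By (3) and the smoothness of $\rho$, $|b|\le Cn$ at $z$ and at $z_0$. Since $-\mathrm{Im}\,g_z\ge0$ everywhere, and $-\mathrm{Im}\,g_z\ge c\eta d^{-2}$ for $|s-u|\le1$, we have
$$\mathrm{Im}\,b\le-cn,\qquad \mathrm{Im}(S+b)=\mathrm{Im}\int g_z\,d\mu\le0.$$
It follows that $|S+2b|\asymp n+|S|$.

The addition formula for $\coth$ gives $K_{g_z}(s,t)=g_z(s)g_z(t)-1$. Inserting this in (6) yields
$$
-\frac4\beta\Theta_v=\Pi+\mathcal U-\frac4\beta\int\ell_v\,d\mu,\qquad\Pi=S(S+2b), \tag{14}
$$
where
$$
\mathcal U=-S(z_0)\big(S(z_0)+2b(z_0)\big)-\int v\,(Q'-Q'(u))\,dh .
$$
The derivative of $v(Q'-Q'(u))$ is at most $Cn(1+\eta d^{-2})e^{-|s-u|}$ in modulus. So $(\mathrm R_\alpha)$ gives $\|\mathcal U\|_q\le Cn^{1+\alpha}$.

Let $Y=\int\omega\,d\mu$ and $\sigma=\|S\|_{2q}$, with $q$ an integer. The part of $Y$ with $|s-u|\le1$ is at most $C|\mathrm{Im}(S+b)|/\eta$, and the rest has norm $O(n)$. Hence $\|Y\|_{2q}\le C(n+\sigma)/\eta$.

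By (11), $|\int\ell_v\,d\mu|\le CY$. Also $D_vS=\int v^og_z'\,d\mu$, so $|D_vS|$ and $|D_v\bar S|$ are at most $CY/\eta$. Applying (5) to $F=\Pi^{q-1}\bar\Pi^q$ gives
$$
E|\Pi|^{2q}\le CE\Big[|\Pi|^{2q-2}(n+|S|)\,Y/\eta+|\Pi|^{2q-1}(Y+|\mathcal U|)\Big].
$$
Hölder's inequality now yields
$$
c\,\sigma(n+\sigma)\le\|\Pi\|_{2q}\le C(n+\sigma)/\eta+Cn^{1+\alpha}.
$$
This is the first bound in (12). The second follows by taking $\eta=r$ and using the lower bound on $-\mathrm{Im}\,g_z$.

Next let $\varphi$ be supported in $[u-r,u+r]$, with $|\varphi^{(k)}|\le Cr^{-k}$ for $k\le5$. Its almost analytic extension $\tilde\varphi$ of order four can be supported in $|\mathrm{Re}\,z-u|\le r$, $|\mathrm{Im}\,z|\le r$. The Cauchy–Pompeiu formula gives
$$
\int\varphi\,dh=-\frac1\pi\int\bar\partial\tilde\varphi(z)\,S(z)\,d^2z,\qquad|\bar\partial\tilde\varphi|\le C|\mathrm{Im}\,z|^4r^{-5}. \tag{15}
$$
Thus $\|\int\varphi\,dh\|_q\le C(1+n^\alpha r)$.

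For $|s-u|\le1$, the indicator of the interval between $u$ and $s$ is a sum of $O(\log(2+n|s-u|))$ such functions with dyadic $r$, plus two bounded functions supported on intervals of length $O(1/n)$. This proves (13) for $|s-u|\le1$. For $|s-u|>1$ it follows from $(\mathrm R_\alpha)$. ∎

### 3.4 Decomposition into scales

Fix a smooth even $\psi$ supported in $[-1,1]$, with $\int\psi=1$ and vanishing moments of orders $1,\dots,15$. Let $\psi_r(s)=r^{-1}\psi((s-u)/r)$.

Given $K\ge1$ and $M\ge16K$, put $r_j=2^jK/n$, and let $J$ be the largest index with $r_J\le\tau/4$. With the convention $\psi_{r_{J+1}}=0$, define
$$
f_j=\psi_{r_j}-\psi_{r_{j+1}},\qquad X_j=\int hf_j,\qquad\xi=h(u)-\int h\psi_{r_0}.
$$
Then $h(u)=\xi+\sum_{j=0}^JX_j$.

Let $v_j=(G*f_j)/\rho$, where $f_J$ is replaced by $f_J^o$ if $u<1$. This replacement changes neither $X_J$ nor $v_J^o$. Each $nv_j$ is an $r_j$-bump. Indeed, either the function convolved with $G$ has integral zero and lives within $Cr_j$ of $u$, or $r_j\asymp1$. In both cases the bounds follow from the logarithmic singularity of $G$ and its decay like $e^{-|s|}$.

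**Lemma 3.** *The bound $(\mathrm R_\alpha)$ holds with $\alpha=1/8$, and $\|h(u)\|_q\le C\log(2+M)$. Moreover, for deterministic constants $c_j$,*
$$
X_j=-\frac2\beta\Theta_{v_j}+c_j+\mathcal E_j,\qquad\|\mathcal E_j\|_q\le C(nr_j)^{-3/4}. \tag{16}
$$

*Proof.* Assume $(\mathrm R_\alpha)$, and write $v=v_j$, $r=r_j$. Substitute $d\mu=\rho\,ds+dh$ in (6) and use (3). The terms linear in $h$ coming from the first two integrals add up to $-\frac\beta2\int hA(\rho v)=-\frac\beta2X_j$. So the identity in (16) holds with
$$
c_j=\frac2\beta\int\ell_v\rho,\qquad\mathcal E_j=-\frac12\iint\partial_s\partial_tK_v\,h(s)h(t)\,ds\,dt+\frac2\beta\int\ell_v\,dh .
$$
By (11), $|c_j|\le C$. By (12), $\|\int\omega\,d\mu\|_q\le Cn/r$. Then (10) gives $\|\mathcal R_{v^o}\|_q\le C$, and (9) gives $\|\Theta_v\|_q\le C$.

Let $\tilde h=h-h(u)$. Since $\int\partial_s\partial_tK_v\,dt=-2v'(s)$, the double integral in $\mathcal E_j$ equals
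$$
\iint\partial_s\partial_tK_v\,\tilde h(s)\tilde h(t)\,ds\,dt-4h(u)\int v'\tilde h .
$$
Since $\ell_v$ is even,
$$\int\ell_v\,dh=-2\ell_v(0)\tilde h(0)-2\int_0^\infty\ell_v'\tilde h.$$
By (13), $r\int\omega\|\tilde h\|_q\,ds\le C\mathcal I$, where $\mathcal I=\log(2+nr)+n^\alpha r\log(2/r)$. Hence (10) and (11) give
$$
\|\mathcal E_j\|_q\le C\Big(\frac{\mathcal I^2}{nr}+n^{\alpha-1}\mathcal I\Big). \tag{17}
$$

Take $K=1$, so that $\|\xi\|_q\le C$ by (12). Summing over the $O(\log n)$ scales gives
$$
\|h(u)\|_q\le C(1+n^{2\alpha-1})\log^3(2+n).
$$
The case $M<16$ is immediate: there $\|h(u)\|_q\le C$, by (13) with $h(0)=0$ if $u\le1$, and because $n$ is bounded if $u>1$.

Thus $(\mathrm R_\alpha)$ implies $(\mathrm R_{\alpha'})$ for every $\alpha'>\max(0,2\alpha-1)$. Starting from Lemma 1, finitely many steps reach $\alpha=1/8$. Then $\mathcal I\le C(nr)^{1/8}$, and (17) gives the bound in (16). In particular $\|X_j\|_q\le C$, so $\|h(u)\|_q\le C\log(2+M)$. ∎

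This proves the boundedness statement of the Theorem. From now on $\alpha=1/8$.

### 3.5 The density at a point

Let $\rho_1$ be the mean density of $\mu$. Each of the $O(\log M)$ scales will contribute to the variance an error proportional to $\rho_1(u)/\rho(u)-1$. We therefore need this quantity to be $o(1/\log M)$.

**Lemma 4.** *For large $M$, $\rho_1$ is smooth near $u$, and $\rho_1(u)=\rho(u)\big[1+O((\log M)^{-9/8})\big]$.*

*Proof.* Let $\Lambda=\lfloor\log_2M\rfloor-2$, $R=\Lambda^{3/8}$ and $r=R/n$. We show that $\rho_1$ is close to $\rho$ after averaging on the scale $r$, and then that it is almost a polynomial on that scale.

*Step 1.* Let $z$ lie within $O(r)$ of $u$, with $\eta=\mathrm{Im}\,z>0$. By (12) and Cauchy's formula, $\|S^{(k)}(z)\|_q\le C\eta^{-1-k}$.

For $\eta\ge1/n$ we use (14), centred at $\mathrm{Re}\,z$. The first two derivatives of $\int g_z\rho$ in $z$ are $O(n)$. Hence $\int v'\,d\mu=-S'+O(n)$ in $L^q$. By (11) and (12), the other terms of $\int\ell_v\,d\mu$ have norm at most
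$$C\Big\|\int(d/\tau)^{1/2}\omega\,d\mu\Big\|_q\le Cn(\eta\tau)^{-1/2}\le Cn^2M^{-1/2}.$$
So, in every $L^q$,
$$
-\frac4\beta\Theta_v=2bS+S^2+\Big(1-\frac2\beta\Big)S'+O(n^2M^{-1/2}). \tag{18}
$$
Next, $g_zg_z'=\frac12g_z''$ and $|v(-s)g_z'(s)|\le C(\omega(s)+\omega(-s))/\tau$. Therefore
$$D_vS=\int v^og_z'\,d\mu=\tfrac14S''+O(n^3/M).$$

Recall that $|b|\ge cn$. Applying (5) and (18) with $F=S$ gives
$$|ES^2|\le C(n^{-1}\eta^{-3}+n^2M^{-1/2}).$$
With $F=1$ they then give
$$
|ES|\le Cn^{-1}|\partial_zES|+C(n^{-2}\eta^{-3}+nM^{-1/2}).
$$
Start from $|ES|\le C/\eta$, and use this inequality twice together with Cauchy's formula. The result is
$$|ES|\le C(n^{-2}\eta^{-3}+nM^{-1/2}),$$
which for $\eta<1/n$ already follows from $|ES|\le C/\eta$. Now (15) with $\varphi=r\psi_r$ yields
$$
\Big|\int\psi_r\,(\rho_1-\rho)\Big|\le Cn(R^{-3}+M^{-1/2}). \tag{19}
$$

*Step 2.* We translate the points by a logarithmic cutoff, as in arguments of Mermin–Wagner type [17, 18]. Let $|u'-u|\le r$. Let $\chi$ be a smooth even cutoff supported in $[-1,1]$ and equal to $1$ near $0$. Put
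$$
w(s)=\frac1\Lambda\sum_{j=1}^\Lambda\chi\big(2^{-j}n(s-u')\big),\qquad v(s)=\frac{w(s)-w(-s)}n .
$$
Then $v(u')=1/n$, $\|v\|_{C^1}\le C/\Lambda$ and $\int w^2\le C/\Lambda^2$.

With $d(s)=1/n+|s-u'|$ and $d(s)\le d(t)$,
$$
\frac{|w(s)-w(t)|}{|s-t|}\le\frac C\Lambda\,\frac{1+\log(d(t)/d(s))}{d(t)},
$$
and the left side vanishes unless $|s-u'|\le\tau/4$. The square of this bound has integral $O(1/\Lambda)$ over that region. Applying (12) on cells of length $1/n$ gives $\|\mathcal R_v\|_q\le C/\Lambda$.

By (9) with $t=c\sqrt\Lambda$, $\|\Theta_v\|_q\le C\Lambda^{-1/2}$. Together with (8), this shows that for $k\ge1$ the variable $\partial_t^ke^{-\Delta_t}|_{t=0}$ has $L^2$ norm $O(\Lambda^{-k/2})$. Its mean is zero.

By (7),
$$E\mathcal N_{u'+t/n}=E[\mathcal N_{u'}e^{-\Delta_t}].$$
We may differentiate under the expectation. The derivatives of $\Delta_t$ are bounded by polynomials in exponentially weighted point counts, and these have all moments under the transported laws too. Using Lemma 3, we get
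$$
|\partial^k_{u'}E\mathcal N_{u'}|\le Cn^k\Lambda^{-k/2}\|h(u')\|_2\le Cn^k\Lambda^{1-k/2}.
$$
Take $k=17$. By Taylor's formula and the vanishing moments of $\psi$,
$$
\Big|(\rho_1-\rho)(u)-\int\psi_r\,(\rho_1-\rho)\Big|\le CnR^{16}\Lambda^{-15/2}=Cn\Lambda^{-3/2}.
$$
Combined with (19) and $R^{-3}=\Lambda^{-9/8}$, this proves the lemma. ∎

## 4 Calculation of the number variance

In this section we prove (4). We fix $K$ and consider any sequence of pairs $(u,\gamma)$ with $M\to\infty$. At the end we let $K\to\infty$.

### 4.1 Scales larger than the level spacing

Expanding the square,
$$
\Sigma^2=\mathrm{Var}\,\xi+\sum_{j=0}^J\mathrm{Cov}(X_j,Z_j),\qquad Z_j=X_j+2\xi+2\sum_{i<j}X_i .
$$
Equivalently, $Z_j=\int h\,\phi_j$, where $\phi_j=2\delta_u-\psi_{r_j}-\psi_{r_{j+1}}$. By (13) and Lemma 3, $\|Z_j\|_2\le C(nr_j)^{1/8}$.

For a smooth function $\phi$ we have $D_v\int h\phi=-\int v^o\phi\,d\mu$. Hence (5) gives
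$$E\Big[\Theta_v\int h\phi\Big]=-\int v^o\phi\,\rho_1.$$
This extends to $\phi=\delta_u$, since $\rho_1$ is continuous at $u$. By (16),
$$
\mathrm{Cov}(X_j,Z_j)=\frac2\beta\int v_j^o\phi_j\,\rho_1+O\big((nr_j)^{-5/8}\big).
$$

We now replace $\rho_1$ by $\rho$. In the smooth part of $\phi_j$, an integration by parts and (13) show that this costs $O((nr_j)^{-7/8})$. In the part $2\delta_u$ it costs $O((\log M)^{-9/8})$, by Lemma 4. The sum over $j$ of all the errors is $O(K^{-1/2})+o(1)$.

The main term is $\mathcal B(f_j,\phi_j)$, where
$$
\mathcal B(f,\phi)=\frac1\beta\iint\big[G(s-t)-G(s+t)\big]f(s)\phi(t)\,ds\,dt .
$$
As $\mathcal B$ is symmetric, the sum over $j$ telescopes to $2\mathcal B(\psi_{r_0},\delta_u)-\mathcal B(\psi_{r_0},\psi_{r_0})$. For $s,t$ within $K/n$ of $u$,
$$
G(s-t)-G(s+t)=\frac1{\pi^2}\log\frac{2\tau}{|s-t|}+O(K/M).
$$
Therefore
$$
\Sigma^2=\mathrm{Var}\,\xi+\frac1{\beta\pi^2}\Big[\log\frac{2M}K+c_\psi\Big]+O(K^{-1/2})+o(1), \tag{20}
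$$
where
$$
c_\psi=-2\int\psi(s)\log|s|\,ds+\iint\psi(s)\psi(t)\log|s-t|\,ds\,dt .
$$

### 4.2 The scale of the level spacing

Put $y_i=n(u_i-u)$. Up to a constant, $\xi=\sum_i\vartheta(y_i)$, where
$$\vartheta(y)=\mathbf 1_{y\le0}-\int_{y/K}^\infty\psi.$$
This function is bounded and supported in $[-K,K]$.

We use the following theorem of Chabredier and Leblé [18, Corollary 1.4 and Theorem 1.6]; see also [19]. Suppose that a point process on $\mathbb R$ has these two properties.

- It satisfies $E(\#I-|I|)^2\le C\log^2(2+|I|)$ for all intervals $I$ of length at least one.
- It satisfies the canonical DLR equations. That is, given the points outside a bounded interval $I$ and their number inside, the inside points have density proportional to
$$
\prod_{i<j}|y_i-y_j|^\beta\prod_i\lim_{T\to\infty}\prod_{y\notin I,\ |y|\le T}|1-y_i/y|^\beta, \tag{21}
$$
where $y$ runs over the outside points.

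Then it is the $\mathrm{Sine}_\beta$ process of intensity one.

**Lemma 5.** *As $M\to\infty$, the process $\{y_i\}$ converges to $\mathrm{Sine}_\beta$.*

*Proof.* The processes are tight by (12). By (13), every limit point has the first property.

For the second, fix $I$ and a large $T$. By Lemma 1, the conditional density in $I$ is (21) truncated at $T$, multiplied by a factor $e^U$. With $s=u+y_i/n$ and using (3),
$$
\partial_{y_i}U=\frac\beta n\int_{|t-u|>T/n}\coth(s-t)\,dh(t)-\frac\beta n\,\mathrm{pv}\!\int_{|t-u|\le T/n}\coth(s-t)\rho(t)\,dt+O\Big(\frac{1+\#[-T,T]}M\Big).
$$
The last term collects the hard edge factors, the mirror images of the inside points, and the difference between $\coth s$ and $1/s$.

The second term is $O_I(1/T)+o(1)$. In the first we integrate by parts against $h-h(u)$. By (13) and $(\mathrm R_{1/8})$, its supremum over $y_i\in I$ has norm at most
$$C_I\big(T^{-1}\log T+n^{-7/8}\log n\big).$$
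So the true and the truncated conditional laws differ in mean total variation by an amount that vanishes as $M\to\infty$ and then $T\to\infty$.

The truncated law is a continuous function of the configuration, provided no point lies at $\pm T$ or on $\partial I$. This holds almost surely for almost all choices of $T$ and $I$. Finally, the product in (21) converges for the limit process, by the first property. Hence every limit point satisfies the DLR equations, and the theorem quoted above applies. ∎

By (12), all moments of $\xi$ are bounded for fixed $K$. Thus $\mathrm{Var}\,\xi\to\sigma_K^2$, the variance of $\sum\vartheta(y)$ in $\mathrm{Sine}_\beta$.

### 4.3 The constant

We find $\sigma_K^2$ from the circular $\beta$ ensemble $\theta_1,\dots,\theta_N$. Its rescaled angles $N\theta_j/2\pi$ converge to $\mathrm{Sine}_\beta$ [20]. We need two known formulas. The first is the Morris integral [21, Chapter 4],
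$$
E\prod_j(1-e^{i\theta_j})^a(1-e^{-i\theta_j})^{a'}=\prod_{j=0}^{N-1}\frac{\Gamma(1+\beta j/2)\,\Gamma(1+a+a'+\beta j/2)}{\Gamma(1+a+\beta j/2)\,\Gamma(1+a'+\beta j/2)}. \tag{22}
$$
The second is due to Jiang and Matsumoto [22, Theorem 1(a)]:
$$
E\Big|\sum_je^{ik\theta_j}\Big|^2=\frac{2k}\beta\big(1+O(k/N)\big),\qquad1\le k\le N/2. \tag{23}
$$

The function
$$h_c(\theta)=\frac1\pi\sum_j\mathrm{Im}\log(1-e^{i(\theta_j-\theta)})$$
is the centred counting function of the circular ensemble. Expanding (22) with $a'=-a$ to second order gives
$$
\mathrm{Var}\,h_c(0)=\frac1{2\pi^2}\sum_{j=0}^{N-1}\sum_{k\ge1}\frac1{(k+\beta j/2)^2}=\frac{\log N+\kappa_\beta}{\beta\pi^2}+o(1). \tag{24}
$$

Let $\epsilon=2\pi K/N$ and $\xi_c=h_c(0)-\int h_c(\epsilon s)\psi(s)\,ds$. Up to a constant, $\xi_c=\sum_j\vartheta(N\theta_j/2\pi)$.

The moments of $\xi_c$ stay bounded as $N\to\infty$. To see this, write the $k$-point function as an average of $k$ factors $\prod_j|e^{i\theta}-e^{i\theta_j}|^\beta$ over the other $N-k$ angles. Hölder's inequality and (22) with $a=a'=k\beta/2$ bound it by
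$$CN^k\prod_{i<j\le k}|N(\theta_i-\theta_j)|^\beta.$$
Hence $\mathrm{Var}\,\xi_c\to\sigma_K^2$.

Let $s_k=E|\sum_je^{ik\theta_j}|^2/(2\pi^2k^2)$ and $\Xi=2\hat\psi-\hat\psi^2$. By rotation invariance,
$$
\mathrm{Var}\,h_c(0)=\sum_{k\ge1}s_k,\qquad\mathrm{Var}\,h_c(0)-\mathrm{Var}\,\xi_c=\sum_{k\ge1}s_k\,\Xi(\epsilon k).
$$
By (23) and (24), $\sum_{k>N/2}s_k=O(1)$. Since $\Xi$ decays rapidly, replacing $s_k$ by $1/(\beta\pi^2k)$ in the last sum costs $O(1/K)$. From $\sum_kk^{-1}\cos k\theta=-\log|2\sin(\theta/2)|$ we get
$$\sum_k\frac{\Xi(\epsilon k)}k=-\log\epsilon+c_\psi+o(1).$$
Letting $N\to\infty$ and using (24),
$$
\sigma_K^2=\frac1{\beta\pi^2}\big[\log(2\pi K)+\kappa_\beta-c_\psi\big]+O(1/K). \tag{25}
$$

When (25) is inserted in (20), both $\log K$ and $c_\psi$ cancel. Along every sequence with $M\to\infty$, the two sides of (4) therefore differ by $O(K^{-1/2})+o(1)$. Since $K$ is arbitrary, the Theorem is proved. ∎

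## 5 Discussion of results

In this section we specialize (4) and compare it with earlier work.

For $V=\gamma^{-1}\operatorname{arcsinh}^2x$, the unfolded length of $[0,x]$ is $L=u/2\gamma$. Here $\gamma$ is the parameter in the potential; in [5] it is rescaled by a factor of four on unfolding. As $\gamma\to0$ and $L\to\infty$, at any relative rate,
$$
\Sigma^2=\frac1{\beta\pi^2}\Big[\log\frac{2\pi\tanh(2\gamma L)}\gamma+\kappa_\beta\Big]+o(1). \tag{26}
$$

For $\beta=2$ and $\gamma L\to0$, this becomes $(2\pi^2)^{-1}[\log(4\pi L)+1+\gamma_E]$. That is the known result for the Bessel process [11], which describes the chGUE. For $\gamma L\to\infty$, the number variance of the model of [5] reaches the plateau
$$
\frac1{2\pi^2}\Big[\log\frac{2\pi}\gamma+1+\gamma_E\Big]+o(1).
$$
The uniformity in (26) shows that the oscillations about the plateau have vanishing amplitude as $\gamma\to0$. For every fixed $\gamma$, however large, the Theorem shows that $\Sigma^2$ is bounded in $L$.

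The situation changes for any faster logarithmic growth. Take $Q_0=\langle u\rangle^{2+m}$ with $m>0$ and $\gamma$ fixed. Then $\rho\sim(m+1)(m+2)u^m/4\gamma$, and as $x\to\infty$,
$$
\Sigma^2=\frac1{\beta\pi^2}\Big[m\log\log x+\log\frac{\pi(m+1)(m+2)}\gamma+\kappa_\beta\Big]+o(1).
$$
In the whole class (2), $\Sigma^2$ is bounded in $x$ exactly when $m=0$.

In [5] the saturation is attributed to the combination of the hard edge with the unfolding. The proof separates these two effects. The mirror term $G(s+t)$ produces only the factor $\tanh u$, and the exponent $p$ does not appear in (4). The plateau comes from the exponential decay of $G$. At large separations in $u$ the interaction is linear, so the levels screen one another like the charges of a one-dimensional Coulomb gas. This analogy was noted for the Stieltjes–Wigert ensemble in [7], and such gases have bounded charge fluctuations [23]. By Lemma 5, the accompanying breaking of translation invariance disappears on the scale of the level spacing as $M\to\infty$.

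We have not obtained a rate for the error in (4), nor the shape of the oscillations at fixed $\gamma$.

## 6 Conclusions

We have determined the number variance of weakly confined chiral ensembles, including its constant term, for every $\beta>0$. It depends on the potential only through $x\bar\rho(x)$, the number of levels per unit of $\log x$.

This proves the saturation predicted for the generalized chGUE, and gives both its level and the crossover from the hard edge. Every ensemble in the class (2) has a number variance that grows at most like the logarithm of $x\bar\rho(x)$. None of them shows the linear growth that characterizes critical statistics.
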